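\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\K}{{\mathcal K}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\uL}{\overline{\Lambda}}
\newcommand{\lL}{\underline{\Lambda}}
\newcommand\qfor{\;\;\text{for }}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The extremality of Kjellberg's functions]{On subharmonic functions of small order: the extremality of Kjellberg's functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rippon and Stallard showed that a positive harmonic function vanishing on slits $[-b_n,-a_n]$ has order equal to half the upper logarithmic density of the slits, provided that $a_n^{1/n}\to\infty$. We find the exact range of the order and lower order when $\liminf a_n^{1/n}\ge\beta$, for every $\beta>1$, by proving that Kjellberg's geometrically spaced slits give the fastest growth. For arbitrary regular closed subsets of a ray, we also determine the remainder in Beurling's growth estimate up to absolute constants.
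\end{abstract}
\maketitle

\section{Introduction}\label{intro}

An entire function of order less than $1/2$ has large minimum modulus on many circles, and Barry's form of the $\cos\pi\rho$ theorem \cite{Ba63} says how many. Kjellberg \cite{Kj} tested results of this kind by means of positive harmonic functions in a plane with radial slits, and Rippon and Stallard \cite{RS} developed his construction into a flexible source of entire functions. To use it, one has to read off the growth of the harmonic function from the geometry of the slits. This paper gives sharp results on that problem, for the following class from \cite{RS}.

\begin{definition}
The class $\K$ consists of the continuous subharmonic functions $u$ in $\C$ which vanish on a non-empty closed set $E\subset(-\infty,0]$, regular for the Dirichlet problem, and are positive and harmonic in $\C\setminus E$. For $1<\alpha<\beta$, \emph{Kjellberg's function} $u_{\alpha,\beta}$ is the member of $\K$ with $u_{\alpha,\beta}(1)=1$ and zero set
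\[
E_{\alpha,\beta}=\{0\}\cup\bigcup_{n\in\Z}[-\alpha\beta^n,-\beta^n].
\]
\end{definition}

Each such set $E$ determines $u$ up to a positive factor; see \cite{Ben} and \cite[Section~1]{RS}. We put
\[
E^*=\{|x|:x\in E\}\quad\text{and}\quad L(r)=\int_{E^*\cap(1,r)}\frac{dt}{t}.
\]
The upper and lower limits of $L(r)/\log r$ as $r\to\infty$ are the \emph{upper} and \emph{lower logarithmic densities} $\uL(E^*)$ and $\lL(E^*)$, and similarly for other sets. The maximum of $u$ on $\{|z|=r\}$ is $u(r)$, so the \emph{order} $\rho(u)$ and \emph{lower order} $\lambda(u)$ are the upper and lower limits of $\log u(r)/\log r$.

The main theorem of Rippon and Stallard \cite[Theorem~1.3]{RS} concerns sets
\begin{equation}\label{slits}
E=\bigcup_{n\ge0}[-b_n,-a_n],\qquad 0\le a_0<b_0<a_1<b_1<\cdots,\quad a_n\to\infty,
\end{equation}
and states that if $a_n^{1/n}\to\infty$, then
\begin{equation}\label{RS-id}
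\rho(u)=\tfrac12\uL(E^*)\quad\text{and}\quad\lambda(u)=\tfrac12\lL(E^*).
\end{equation}
The lower bounds here hold for all $u\in\K$, by an estimate of Beurling \cite{Beu}. At the other extreme, \cite[Example~1.4]{RS} has $a_n^{1/n}\to1$, density $0$ and the largest possible order, $1/2$.

Our main result settles the whole range between these two cases. For $1<\beta<\infty$, let
\[
\kappa(\Lambda,\beta)=\rho(u_{\alpha,\beta}),\quad\text{where }\alpha=\beta^\Lambda,\ 0<\Lambda<1,
\]
and let $\kappa(0,\beta)=0$ and $\kappa(1,\beta)=1/2$.

\begin{theorem}\label{main}
Let $1<\beta<\infty$.
\begin{itemize}
\item[(a)] If $u\in\K$, the set $E$ has the form \eqref{slits} and $\liminf_{n\to\infty}a_n^{1/n}\ge\beta$, then
\[
\tfrac12\uL(E^*)\le\rho(u)\le\kappa(\uL(E^*),\beta)\quad\text{and}\quad
\tfrac12\lL(E^*)\le\lambda(u)\le\kappa(\lL(E^*),\beta).
\]
\item[(b)] Conversely, suppose that $0\le\Lambda_1\le\Lambda_2\le1$, $\rho_1\le\rho_2$ and $\frac12\Lambda_i\le\rho_i\le\kappa(\Lambda_i,\beta)$ for $i=1,2$. Then there exists $u\in\K$, with $E$ of the form \eqref{slits} and $a_n^{1/n}\to\beta$, such that
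\[
\lL(E^*)=\Lambda_1,\quad\uL(E^*)=\Lambda_2,\quad\lambda(u)=\rho_1,\quad\rho(u)=\rho_2.
\]
\end{itemize}
\end{theorem}

The heart of the proof is an extremal property of Kjellberg's functions. Throughout, we write
\[
F=\{x\in\R:-e^x\in E\}.
\]
For an integer $N\ge1$, $0<\Lambda<1$ and $\beta>1$, we say that $E$ is \emph{periodic of type} $(N,\Lambda,\beta)$ if $F$ is invariant under translation by $T=N\log\beta$ and its image in $\R/T\Z$ consists of $N$ disjoint non-degenerate closed arcs of total length $\Lambda T$.

\begin{theorem}\label{extremal}
If $u\in\K$ and $E$ is periodic of type $(N,\Lambda,\beta)$, then $\rho(u)\le\kappa(\Lambda,\beta)$. Equality holds if and only if $E$ is a dilation of $E_{\alpha,\beta}$, where $\alpha=\beta^\Lambda$.
\end{theorem}

Azarin, Drasin and Poggi-Corradini \cite{ADP} studied the order in domains invariant under a dilation, and showed that it is an eigenvalue of a non-symmetric problem; for simply connected domains, Azarin and Gol'dberg \cite{AG} gave a sharp lower bound. Theorem~\ref{extremal} is analogous to Haliste's theorem \cite{Ha} on the capacity of a union of circular arcs, and it too rests on Dubinin's dissymmetrization \cite{Du}. That method applies to energy integrals, and we obtain a suitable integral by adapting the idea of Schroeder's variational formula for periodic Schr\"odinger operators \cite{Sch}. Nadin \cite{Na} used a related formula to prove a rearrangement inequality for a non-symmetric operator.

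The function $\kappa$ can be computed. For fixed $\beta>1$, put
\[
\vartheta(t)=(1-t)\prod_{k\ge1}(1-\beta^{-k}t)(1-\beta^{-k}/t).
\]

\begin{theorem}\label{formula}
For $1<\alpha<\beta$, there is exactly one $\gamma\in(\alpha,\beta)$ such that
\begin{equation}\label{gamma}
\int_\alpha^\beta\frac{\vartheta(t/\gamma)}{|t\,\vartheta(t/\alpha)\vartheta(t/\beta)|^{1/2}}\,dt=0,
\end{equation}
and $\rho(u_{\alpha,\beta})\log\beta=\frac12\log\alpha+\log(\beta/\gamma)$. In particular, for $0<\Lambda<1$ we have $\kappa(\Lambda,\beta)>\Lambda/2$ and
\begin{equation}\label{asymp}
\kappa(\Lambda,\beta)=\frac\Lambda2+\frac{\log\log\beta+\log\frac12(1-\Lambda)+o(1)}{\log\beta}\quad\text{as }\beta\to\infty.
\end{equation}
\end{theorem}

Thus the theorem of Rippon and Stallard is the limiting case $\beta\to\infty$ of Theorem~\ref{main}, part~(a).

We next drop all assumptions on the form of $E$ and ask which sets satisfy \eqref{RS-id}. The answer involves a Wiener integral taken over the gaps of $E$ only, namely
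\[
W(r)=\int_{(1,r)\setminus E^*}\frac{dt}{t\log\bigl(t/\capa(E^*\cap[0,t])\bigr)},
\]
where $\capa$ is logarithmic capacity and the integrand is $0$ when the capacity is $0$.

\begin{theorem}\label{remainder}
There are absolute constants $c,C>0$ such that, for all $u\in\K$ and $r>1$,
\[
cW(r)-C\le\log\frac{u(r)}{u(1)}-\frac12L(r)\le10W(r)+12.
\]
\end{theorem}

There is a substantial literature on the corresponding local problem for Green's functions, including work of Andrievskii \cite{An}, Carleson and Totik \cite{CT}, Totik \cite{To}, and Carroll and Gardiner \cite{CG}. It describes, for example, when the H\"older exponent at a boundary point is positive and when the smoothness is optimal. Theorem~\ref{remainder} measures a different quantity, the excess over Beurling's lower bound. To state its consequences, put
\[
S_\eps=\{t>1:t\notin E^*,\ \capa(E^*\cap[0,t])\ge\eps t\},\qfor 0<\eps<1.
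\]

\begin{corollary}\label{criterion}
Let $u\in\K$.
\begin{itemize}
\item[(a)] If $\uL(S_\eps)=0$ for every $\eps$, then \eqref{RS-id} holds. When $\uL(E^*)=\lL(E^*)$, this condition is also necessary.
\item[(b)] We have $\lambda(u)=\frac12\lL(E^*)$ if and only if $\lL(E^*\cup S_\eps)=\lL(E^*)$ for every $\eps$.
\end{itemize}
\end{corollary}

For the sets \eqref{slits} we have $S_\eps\subset\bigcup_n(b_n,b_n/\eps)$, so the condition in part~(a) holds if $a_n^{1/n}\to\infty$. It persists when a set of logarithmic density zero is removed from $E^*$, however many new gaps this creates.

When $\uL(E^*)\ne\lL(E^*)$, the condition in part~(a) is not necessary for the first identity in \eqref{RS-id}. Indeed, deciding this identity in general requires an exact formula for the order; see the remark in Section~\ref{main-proof}. Our last result is such a formula. It is less geometric than the results above, but it applies to every $E$.

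\begin{theorem}\label{exact}
Let $u\in\K$ and, for $r\ge2$, put
\[
K_r=[1,2]\cup(E^*\cap[2,r])\cup[r,2r]\quad\text{and}\quad\delta(r)=\log\frac{\capa([0,1]\cup K_r)}{\capa K_r}.
\]
Then $u(r)^2\delta(r)$ lies between two positive constants. Hence $\rho(u)$ and $\lambda(u)$ are the upper and lower limits of $-\log\delta(r)/(2\log r)$ as $r\to\infty$.
\end{theorem}

Section~\ref{prelim} contains preliminary lemmas. Theorems~\ref{extremal} and~\ref{formula} are proved in Sections~\ref{extremal-proof} and~\ref{formula-proof}, and Theorem~\ref{main} is deduced from them in Section~\ref{main-proof}. Section~\ref{remainder-proof} deals with Theorem~\ref{remainder} and Corollary~\ref{criterion}, and Section~\ref{exact-proof} with Theorem~\ref{exact}.

\section{Preliminary results}\label{prelim}

The letters $c$ and $C$ denote positive constants, which may change from line to line and are absolute unless stated otherwise. We begin with known facts; see \cite[Theorem~1.2, Lemma~2.1 and Section~3]{RS}. Part~(c) is Beurling's estimate.

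\begin{lemma}\label{basic}
Let $u\in\K$, and let $\mu(t)$ be its Riesz mass in $\{|z|\le t\}$.
\begin{itemize}
\item[(a)] We have $u(z)=u(0)+\int_0^\infty\log|1+z/t|\,d\mu(t)$, and $d\mu$ is carried by $E^*$.
\item[(b)] We have $u(\bar z)=u(z)\le u(|z|)$. For $r>0$, the function $u(r)$ is strictly increasing and $u(r)/r^{1/2}$ is non-increasing.
\item[(c)] If $0<s<r$, then $u(r)\ge\frac12u(s)\exp\bigl(\frac12\int_{E^*\cap(s,r)}dt/t\bigr)$.
\end{itemize}
\end{lemma}

Harnack's inequality in $\C\setminus(-\infty,0]$ gives
\begin{equation}\label{harnack}
u(z)\ge c\,u(|z|),\qfor \Re z\ge0.
\end{equation}
Also, if $[as,bs]\subset E^*$, where $0<a<b$ and $s>0$, then
\begin{equation}\label{mass}
\mu(bs)-\mu(as)\ge c\,u(s)\quad\text{and}\quad u(2s)-u(s)\ge c\,u(s),\quad\text{where }c=c(a,b).
\end{equation}
Indeed, Harnack's inequality in the upper half-plane gives $u(-t+iy)\ge c\,u(is)y/s$ for $as<t<bs$ and $0<y<s$, and the density of $d\mu$ at such $t$ is $u_y(-t+i0)/\pi$. With \eqref{harnack} this proves the first inequality, and the second follows by Lemma~\ref{basic}(a).

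The next lemma shows that the growth of $u$ across an annulus is governed by the part of $E$ in that annulus. Its proof is a reflection argument of a kind familiar for Denjoy domains; compare \cite{Ben}.

\begin{lemma}\label{compare}
Let $u_1,u_2\in\K$ have zero sets $E_1,E_2$. If $0<s\le R$ and $E_1^*\cap(s,R)\subset E_2^*$, then
\[
\frac{u_1(R)}{u_1(s)}\le C\,\frac{u_2(R)}{u_2(2s)-u_2(s)}.
\]
\end{lemma}

\begin{proof}
We may take $s=1$ and, by Lemma~\ref{basic}(b), $R>2$. Let $\Omega=\{1<|z|<R\}$, and let $h_+$ and $h_-$ be the harmonic measures in $\Omega\setminus E_1$ of the right and left halves of $\{|z|=R\}$, extended by $0$ to $\Omega\cap E_1$. The maximum principle, in $\Omega\setminus E_2$ and $\Omega\setminus E_1$ respectively, and \eqref{harnack} give
\[
u_2(2)\le u_2(1)+u_2(R)\bigl(h_+(2)+h_-(2)\bigr)\quad\text{and}\quad u_1(2)\ge c\,u_1(R)h_+(2).
\]
Since $u_1(2)\le\sqrt2\,u_1(1)$, it suffices to show that $h=h_+-h_-$ is non-negative in $\Omega_+=\Omega\cap\{\Re z>0\}$.

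Let $m=\min\{0,\inf_{\Omega_+}h\}$. The bounded function $h(z)+h(-\bar z)$ is harmonic in $\Omega\setminus(E_1\cup E_1^*)$, is at least $m$ on $\Omega\cap(E_1\cup E_1^*)$, and tends to $0$ at all but finitely many points of $\partial\Omega$. It is therefore at least $m$ in $\Omega$, so $h\ge m/2$ on the imaginary axis. The maximum principle in $\Omega_+$ now gives $m\ge m/2$, and so $m=0$.
\end{proof}

If $E$ is periodic and $F$ has period $T$, then the uniqueness of $u$ implies that
\begin{equation}\label{floquet}
u(e^Tz)=e^{\rho(u)T}u(z),\qfor z\in\C.
\end{equation}

\begin{lemma}\label{continuity}
For fixed $N$ and $\beta$, the order associated with a periodic set depends continuously on the lengths of its $N$ arcs and $N$ gaps, so long as these are positive. The function $\kappa(\cdot,\beta)$ is continuous on $[0,1]$.
\end{lemma}

\begin{proof}
Consider periodic sets $E_k$ whose endpoints converge to those of a periodic set $E$ with the same $N$ and $\beta$, and normalise the corresponding functions by $u_k(1)=u(1)=1$. By Lemma~\ref{basic}, $u_k(z)\le\max\{1,|z|^{1/2}\}$, and $u_k(z)\to0$ as $z\to0$, uniformly in $k$. The slits meeting a given compact subset of $\C\setminus\{0\}$ have lengths bounded below, so comparison with harmonic measure in a slit disc shows that the $u_k$ are equicontinuous there. Every locally uniform limit of a subsequence is in $\K$ and has zero set $E$, and so equals $u$. Thus $\rho(u_k)=T^{-1}\log u_k(e^T)\to\rho(u)$.

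It remains to consider $\kappa$ at the endpoints. Continuity at $1$ follows from $\Lambda/2\le\kappa(\Lambda,\beta)\le1/2$. As $\alpha\to1$, every limit function of $u_{\alpha,\beta}$ is locally bounded in $\C$, and positive and harmonic off a countable closed set. It therefore extends harmonically to $\C$ and is constant. Hence $u_{\alpha,\beta}(\beta)\to1$, which gives continuity at $0$.
\end{proof}

Finally, we prove the form of Dubinin's dissymmetrization lemma \cite{Du} that we need. By a \emph{zigzag} we mean a continuous function made up of finitely many linear pieces with slopes $\pm1$.

\begin{lemma}\label{fold}
Let $s_1,\ldots,s_N>0$ have arithmetic mean $s$. There are zigzags $p_j:[0,s_j]\to[0,s/2]$, each vanishing exactly at $0$ and $s_j$, which together take all but finitely many values in $[0,s/2]$ exactly $2N$ times.
\end{lemma}

\begin{proof}
We use induction on $N$, proving also that $\max p_j\ge\frac12\min_is_i$ for each $j$. If $N=1$, take the tent $p_1(x)=\min\{x,s_1-x\}$.

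If $N>1$, we may assume that $s_1$ is the least and $s_2$ the greatest of the numbers. Put $s_2'=s_1+s_2-s$. The numbers $s_2',s_3,\ldots,s_N$ are at least $s_1$ and have mean $s$, so the inductive hypothesis provides zigzags $\tilde p_2,p_3,\ldots,p_N$, each of which takes the value $s_1/2$. Let $p_1$ be the tent of height $s_1/2$. At a point where $\tilde p_2=s_1/2$, insert a piece which rises to $s/2$ and returns. This piece has length $s-s_1$, so we obtain a zigzag $p_2$ on $[0,s_2]$. The tent and the inserted piece together cover $[0,s/2]$ twice, as required.
\end{proof}

\section{Proof of Theorem~\ref{extremal}}\label{extremal-proof}

Put $\alpha=\beta^\Lambda$, $l=\log\alpha$, $g=\log(\beta/\alpha)$ and $\kappa=\kappa(\Lambda,\beta)$. Thus $l$ and $g$ are the mean lengths of the components and the gaps of $F$, and $T=N(l+g)$. After a dilation, we may assume that $0$ is the left endpoint of a gap of $F$. We work in the strip $0<y\le\pi$, with the positive harmonic functions
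\[
U(x,y)=u(-e^{x+iy}),\quad V(x,y)=u_{\alpha,\beta}(-\alpha e^{x+iy}),\quad\widetilde V(x,y)=V(g-x,y).
\]
On the line $y=0$, the zero set of $U$ is $F$, and the zero set of both $V$ and $\widetilde V$ is $[-l,0]+(l+g)\Z$. By symmetry, the $y$-derivative of each function vanishes on the rest of this line, and also on $y=\pi$.

We shall build a function and a divergence-free field from $V$ and $\widetilde V$, fold them so that they fit $F$, and then apply the divergence theorem. Define
\[
\psi_0=(V\widetilde V)^{1/2},\quad J_0=(A,B)=\widetilde V\nabla V-V\nabla\widetilde V,\quad H_0=|\nabla\psi_0|^2+\frac{|J_0|^2}{4\psi_0^2}.
\]
By \eqref{floquet}, these have period $l+g$ in $x$, and $H_0(g-x,y)=H_0(x,y)$. Moreover,
\begin{equation}\label{model}
\dv J_0=0\quad\text{and}\quad J_0=2\psi_0^2\,\nabla\log(V/\psi_0).
\end{equation}

Apply Lemma~\ref{fold} to the $N$ gaps of $F$ in a period, and again, with a change of sign, to the $N$ components. This gives a continuous $T$-periodic function $p:\R\to[-l/2,g/2]$, piecewise linear with slopes $\pm1$, which is positive off $F$, negative in the interior of $F$, and takes almost every value in $[-l/2,g/2]$ exactly $2N$ times in a period. Near each $x_0\in\partial F$, either $p(x)\equiv x-x_0$ or $p(x)\equiv x_0-x$. Put
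\[
\psi(x,y)=\psi_0(p(x),y),\quad J(x,y)=\bigl(A(p(x),y),\,p'(x)B(p(x),y)\bigr),\quad f=\log(U/\psi).
\]
Away from the vertical lines on which $p'$ jumps, we have $\dv J=0$ and
\[
H:=|\nabla\psi|^2+\frac{|J|^2}{4\psi^2}=H_0(p(x),y).
\]
Hence, by the symmetry of $H_0$,
\begin{equation}\label{energy}
\int_0^T\!\!\int_0^\pi H\,dy\,dx=2N\int_{-l/2}^{g/2}\int_0^\pi H_0\,dy\,dx=N\int_0^{l+g}\!\!\int_0^\pi H_0\,dy\,dx.
\end{equation}
Now consider the field
\[
Z=(Z_1,Z_2)=\psi^2\nabla\log U+fJ.
\]
Since $\Delta\log U=-|\nabla\log U|^2$, away from the same lines we have
\begin{equation}\label{divergence}
\dv Z=|\nabla\psi|^2-\psi^2|\nabla f|^2+J\cdot\nabla f=H-\left|\psi\nabla f-\frac{J}{2\psi}\right|^2.
\end{equation}

\medskip
\noindent{\bf Claim.} {\it The functions $J$ and $Z_2$ are bounded in $[0,T]\times(0,\pi]$, and $Z_2(x,y)\to0$ as $y\to0$ for almost every $x$.}

\begin{proof}
Write $w=x+iy$ and let $x_0\in\R$. If $x_0\notin F$, then $U$ is smooth and positive near $x_0$. If $x_0$ is interior to $F$, then by reflection $\nabla U$ is bounded and $U$ is comparable to $y$ near $x_0$. If $x_0\in\partial F$, let $\zeta=\sqrt{\pm(w-x_0)}$, with the sign for which $\zeta>0$ on the adjacent gap. Reflection in the imaginary $\zeta$-axis shows that, near $x_0$, the function $U$ is comparable to $\Re\zeta$ and $|\nabla U|=O(1/|\zeta|)$.

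The same statements hold for $V$ and $\widetilde V$, relative to their zero set. By the properties of $p$, it follows that $f$, $J$ and $\psi\nabla U$ are bounded near each $x_0$, and hence throughout the rectangle. So the function
\[
Z_2=e^{-f}\psi U_y+f\,p'(x)B(p(x),y)
\]
is bounded. As $y\to0$, both terms tend to $0$ for $x\notin F$, because the $y$-derivatives of $U$, $V$ and $\widetilde V$ do so at the relevant points. They also tend to $0$ for $x$ interior to $F$, because there $V$ and $\widetilde V$ tend to $0$ and the gradients are bounded.
\end{proof}

Apply the divergence theorem to $Z$ in each of the rectangles into which the jumps of $p'$ divide $[0,T]\times[\eps,\pi]$. Since $Z_1$ is continuous, the interior sides cancel. The top contributes nothing, and by the Claim the contribution of the bottom tends to $0$ with $\eps$. By \eqref{floquet}, $\nabla\log U$ has period $T$ and $f(x+T,y)=f(x,y)+\rho(u)T$, so
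\[
Z_1(T,y)-Z_1(0,y)=\rho(u)TA(0,y).
\]
Writing $Q=\int_0^\pi A(0,y)\,dy$, we obtain
\begin{equation}\label{flux}
\rho(u)TQ=\lim_{\eps\to0}\int_0^T\!\!\int_\eps^\pi\left(H-\left|\psi\nabla f-\frac{J}{2\psi}\right|^2\right)dy\,dx.
\end{equation}
The same calculation applies with $V,\psi_0,J_0$ and $l+g$ in place of $U,\psi,J$ and $T$. In that case the square vanishes, by \eqref{model}, and so
\[
\kappa(l+g)Q=\int_0^{l+g}\!\!\int_0^\pi H_0\,dy\,dx.
\]
In particular, this integral is finite and $Q>0$. Combining this with \eqref{energy} and \eqref{flux}, we conclude that
\[
(\kappa-\rho(u))\,TQ=\int_0^T\!\!\int_0^\pi\left|\psi\nabla f-\frac{J}{2\psi}\right|^2dy\,dx\ge0.
\]

If $\rho(u)=\kappa$, then $J=2\psi^2\nabla f$. Since $p(x)=x$ for small $x$, it follows from \eqref{model} that $U/V$ is constant on an open set, and hence in the strip. Thus $E$ is a dilation of $E_{\alpha,\beta}$. The converse is clear, and Theorem~\ref{extremal} is proved.

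\section{Proof of Theorem~\ref{formula}}\label{formula-proof}

We derive a Schwarz--Christoffel formula, as is customary for comb mappings; see \cite{EY}. Let $u=u_{\alpha,\beta}$. By Lemma~\ref{basic}(a), the function $a(t)=u(-t)$ is strictly concave on $(\alpha,\beta)$. It vanishes at both ends, so it has a single critical point $\gamma$ there. The analytic function
\[
\Psi(z)=z(u_x-iu_y)=\int_0^\infty\frac{z}{z+t}\,d\mu(t)
\]
satisfies $0<\arg\Psi<\pi$ in the upper half-plane, and $\Psi(-t)=ta'(t)$ in the gaps. Thus the boundary values of $\arg\Psi$ are $0$ on $(0,\infty)$, $\pi/2$ inside the slits, $0$ on the intervals $I_k=(-\gamma\beta^k,-\alpha\beta^k)$ and $\pi$ on the intervals $I_k'=(-\beta^{k+1},-\gamma\beta^k)$, $k\in\Z$. With $\omega$ denoting harmonic measure in the upper half-plane, this gives
\begin{align*}
\arg\Psi(z)&=\tfrac12\arg z+\frac\pi2\sum_{k\in\Z}\bigl(\omega(z,I_k')-\omega(z,I_k)\bigr)\\
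&=\tfrac12\arg z+\sum_{k\in\Z}\left(\arg(z+\gamma\beta^k)-\tfrac12\arg(z+\alpha\beta^k)-\tfrac12\arg(z+\beta^{k+1})\right).
\end{align*}
Hence $\Psi$ is a constant multiple of
\[
\frac{z^{1/2}\,\vartheta(-z/\gamma)}{\bigl(\vartheta(-z/\alpha)\vartheta(-z/\beta)\bigr)^{1/2}}.
\]
The equation $\int_\alpha^\beta a'(t)\,dt=0$ is now \eqref{gamma}. Since $\vartheta(\beta t)=-\beta t\,\vartheta(t)$, we also have $\Psi(\beta z)=(\alpha^{1/2}\beta/\gamma)\Psi(z)$, and comparison with \eqref{floquet} gives the formula for $\rho(u_{\alpha,\beta})$.

To prove uniqueness, let $\alpha<\gamma_1<\gamma_2<\beta$ and put $R(t)=\vartheta(t/\gamma_2)/\vartheta(t/\gamma_1)$. The function $\vartheta$ is positive on $(1/\beta,1)$ and negative on $(1,\beta)$, and $\log\vartheta(e^x)$ is strictly concave on $(-\log\beta,0)$, factor by factor. So $R$ is positive and strictly increasing on $(\gamma_2/\beta,\gamma_1)$, while
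\[
R(t)=(\gamma_1/\gamma_2)R(t/\beta)<R(\alpha),\qfor\gamma_2<t<\beta.
\]
Considering the signs in each of the intervals $(\alpha,\gamma_1)$, $[\gamma_1,\gamma_2]$ and $(\gamma_2,\beta)$, we find that $\vartheta(t/\gamma_2)>R(\alpha)\vartheta(t/\gamma_1)$ throughout $(\alpha,\beta)$. Hence $\gamma_1$ and $\gamma_2$ cannot both satisfy \eqref{gamma}.

Finally, let $\alpha=\beta^\Lambda$ and $\beta\to\infty$. We have $\vartheta(t)=(1-t)(1+O(1/\alpha))$, uniformly for $\alpha/\beta\le t\le\beta/\alpha$. So \eqref{gamma} says that $\gamma$ is the mean of $t$ over $(\alpha,\beta)$ with respect to a weight $(1+O(1/\alpha))\bigl(t(t-\alpha)(\beta-t)\bigr)^{-1/2}$. Substituting $t=\beta(1-k^2\sin^2\phi)$, where $k^2=1-\alpha/\beta$, we obtain
\[
\frac\beta\gamma\sim\frac{\int_0^{\pi/2}(1-k^2\sin^2\phi)^{-1/2}\,d\phi}{\int_0^{\pi/2}(1-k^2\sin^2\phi)^{1/2}\,d\phi}\sim\frac12\log\frac1{1-k^2}=\frac{1-\Lambda}2\log\beta,
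\]
which proves \eqref{asymp}.

\section{Proof of Theorem~\ref{main}}\label{main-proof}

\begin{proof}[Proof of part (a)]
The lower bounds follow from Lemma~\ref{basic}(c). For the upper bounds we may assume that $a_1=1$. Fix $\eps>0$ and $\Lambda\in(0,1)$, and let $r>b_1$ be a large number such that $L(r)<\Lambda\log r$. Put
\[
N=\left\lceil(1+\eps)\frac{\log r}{\log\beta}\right\rceil\quad\text{and}\quad T=N\log\beta>\log r.
\]
Since $r$ is large, $a_N\ge\beta^{N/(1+\eps)}\ge r$. So the image of $F\cap[0,\log r]$ in $\R/T\Z$ consists of at most $N$ arcs, of total length less than $\Lambda T$. Add very short arcs until there are exactly $N$, and then shrink all the gaps about their midpoints by a common factor, so that the total length of the arcs becomes $\Lambda T$. This defines a periodic set $\widetilde E$ of type $(N,\Lambda,\beta)$ containing $E\cap[-r,-1]$. Let $\tilde u\in\K$ correspond to $\widetilde E$.

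Since $[1,b_1]\subset\widetilde E^*$, we deduce from Lemma~\ref{compare}, \eqref{mass}, \eqref{floquet} and Theorem~\ref{extremal} that
\[
\frac{u(r)}{u(1)}\le C\,\frac{\tilde u(r)}{\tilde u(1)}\le Ce^{\rho(\tilde u)T}\le Ce^{\kappa(\Lambda,\beta)T},
\]
where $C$ depends only on $b_1$. Thus
\[
\log u(r)\le(1+\eps)\kappa(\Lambda,\beta)\log r+O(1).
\]
This holds for all large $r$ if $\Lambda>\uL(E^*)$, and for arbitrarily large $r$ if $\Lambda>\lL(E^*)$. Now let $\eps\to0$, let $\Lambda$ decrease to the density in question, and use Lemma~\ref{continuity}. If that density is $1$, then the required bound is $1/2$, which holds by Lemma~\ref{basic}(b).
\end{proof}

\begin{proof}[Proof of part (b)]
We first show that the pairs $(\Lambda,\rho(u))$ arising from periodic sets of type $(N,\Lambda,\beta)$, with $N$ and $\Lambda$ arbitrary, are dense in
\[
\{(\Lambda,\rho):0\le\Lambda\le1,\ \Lambda/2\le\rho\le\kappa(\Lambda,\beta)\}.
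\]
Fix $0<\Lambda<\Lambda'<1$ and $N\ge2$. The possible lengths of the arcs and gaps for type $(N,\Lambda,\beta)$ form a convex set, so by Lemma~\ref{continuity} the orders form an interval, and this contains $\kappa(\Lambda,\beta)$. We can obtain a set of this type by cutting $N-1$ further gaps in each period of a set of type $(1,\Lambda',\beta^N)$. By Lemma~\ref{compare}, the resulting order is at most $\kappa(\Lambda',\beta^N)$, which tends to $\Lambda'/2$ as $N\to\infty$, by \eqref{asymp}. As $\Lambda'$ is arbitrary, the density follows.

So we can choose periodic sets of type $(N_k,d_k,\beta)$, with orders $\sigma_k$, such that $(d_k,\sigma_k)$ tends to $(\Lambda_1,\rho_1)$ through odd $k$ and to $(\Lambda_2,\rho_2)$ through even $k$. Let $F_k$ be the corresponding subsets of $\R$, translated so that $0$ is the left endpoint of a component. Given $0=X_1<X_2<\cdots$, with $X_{k+1}-X_k$ a multiple of $N_k\log\beta$, put
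\[
F=\bigcup_{k\ge1}\bigl(X_k+(F_k\cap[0,X_{k+1}-X_k))\bigr)\quad\text{and}\quad E=\{-e^x:x\in F\}.
\]
Then $E$ has the form \eqref{slits}. Let $u\in\K$ correspond to $E$, and let $n(x)$ be the number of components of $F$ that meet $[0,x]$.

For $X_k\le x\le X_{k+1}$, the increments of $\log u(e^x)$, $L(e^x)$ and $n(x)$ over $[X_k,x]$ differ from
\[
\sigma_k(x-X_k),\quad d_k(x-X_k)\quad\text{and}\quad(x-X_k)/\log\beta,
\]
respectively, by at most a constant $C_k$ depending only on $F_k$. For the last two this is clear. For the first, compare $u$ in both directions with the function associated with $X_k+F_k$, using Lemma~\ref{compare} and \eqref{mass} with $s=e^{X_k}$, and then apply \eqref{floquet}.

Now choose $X_k\ge k(X_{k-1}+C_1+\cdots+C_k)$ for $k\ge2$. Then, for $X_k\le x\le X_{k+1}$, as $k\to\infty$,
\begin{align*}
\log u(e^x)&=\sigma_{k-1}X_k+\sigma_k(x-X_k)+o(x),\\
L(e^x)&=d_{k-1}X_k+d_k(x-X_k)+o(x),
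\end{align*}
and $n(x)=x/\log\beta+o(x)$. These give the required orders and densities, and show that $a_n^{1/n}\to\beta$.
\end{proof}

{\it Remark.}\; In this construction, use one fixed periodic set, of density $\Lambda_1$ and order $\rho_1$, for odd $k$, and let $(d_k,\sigma_k)\to(\Lambda_2,\Lambda_2/2)$ through even $k$, where $\Lambda_2\ge\Lambda_1$. Then $\rho(u)=\frac12\uL(E^*)$ if and only if $\Lambda_2\ge2\rho_1$. So any criterion for this identity which applies to all sets must determine the exact order for every periodic set.

\section{Proofs of Theorem~\ref{remainder} and Corollary~\ref{criterion}}\label{remainder-proof}

Fix $r>1$. Put $X=\log r$ and $G=[0,X]\setminus F$, let $\chi$ be the characteristic function of $F$, and write
\[
D(r)=\log\frac{u(r)}{u(1)}-\frac12L(r),\qquad\tau(x)=\frac1{\log\bigl(e^x/\capa(E^*\cap[0,e^x])\bigr)}.
\]
Then $0\le\tau\le1/\log4<1$ and $W(r)=\int_G\tau\,dx$. In what follows, $R=e^x$ and $I(R)$ is the mean of $u$ on $\{|z|=R\}$.

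\begin{proof}[Proof of the upper bound in Theorem~\ref{remainder}]
For $s\in E^*\cap[0,R]$, Lemma~\ref{basic}(a) gives
\[
I(R)=I(R)-u(-s)=\int_0^R\log\frac R{|s-t|}\,d\mu(t)-\int_R^\infty\log\left(1-\frac st\right)d\mu(t).
\]
Discard the last term, whose contribution is non-negative, and integrate with respect to $d\mu(s)$ over $[0,R]$. By the definition of capacity, we obtain
\begin{equation}\label{mu-tau}
\mu(R)\le\tau(x)I(R)\le\tau(x)u(R).
\end{equation}
Let $q(x)=Ru'(R)/u(R)$. By Lemma~\ref{basic}, we have $q\le1/2$, $u(e^s)\le e^{|s-x|/2}u(R)$ and
\[
Ru'(R)=\int_0^\infty\frac{R\,\mu(t)}{(R+t)^2}\,dt\le\int_\R\mu(e^s)e^{-|s-x|}\,ds.
\]
Hence, by \eqref{mu-tau},
\[
D(r)=\int_0^X\left(q-\tfrac12\chi\right)dx\le\int_Gq\,dx\le\int_G\int_\R\tau(s)e^{-|s-x|/2}\,ds\,dx.
\]
The range $s\notin[0,X]$ contributes at most $8$, and the range $s\in G$ at most $4W(r)$. The range $s\in F\cap[0,X]$ contributes at most $P_++P_-$, where
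\[
P_\pm=\int_0^Xe^{-h/2}n_\pm(h)\,dh,\qquad n_\pm(h)=|\{x\in G:x\pm h\in F\cap[0,X]\}|,
\]
and $|\cdot|$ is Lebesgue measure. Now
\[
n_+(h)-n_-(h)=\int_0^{X-h}\bigl(\chi(x+h)-\chi(x)\bigr)\,dx\le h,
\]
so $P_+\le P_-+4$. Also, since $|K|\le4\capa K$ for compact $K\subset\R$, we have
\[
\int_{-\infty}^x\chi(s)e^{(s-x)/2}\,ds=\int_{E^*\cap[0,R]}\frac{dt}{\sqrt{Rt}}\le2\left(\frac{|E^*\cap[0,R]|}R\right)^{1/2}\le4e^{-1/(2\tau(x))}\le3\tau(x).
\]
Integration over $G$ gives $P_-\le3W(r)$. Altogether, $D(r)\le10W(r)+12$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{remainder}]
We combine Carleman's differential inequality \cite{Ca} with a capacitary inequality of Maz'ya's type \cite{Ma}. Let $U(x,y)=u(-e^{x+iy})$ and
\[
M(x)=\frac1{2\pi}\int_0^{2\pi}U(x,y)^2\,dy,\qquad\sigma=\frac{M'}{2M}.
\]
By \eqref{harnack},
\begin{equation}\label{means}
c\,u(R)\le I(R)\le M(x)^{1/2}\le u(R).
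\end{equation}
As $u$ is continuous and subharmonic, $\nabla u$ is locally square integrable. Moreover, $\Delta(u^2)=2|\nabla u|^2$, because $u$ vanishes on the support of $\Delta u$. Hence
\begin{equation}\label{dirichlet}
M'(x)=\frac1\pi\iint_{|z|<R}|\nabla u|^2.
\end{equation}
So $M$ is convex and $\sigma$ is locally absolutely continuous. By convexity, \eqref{means} and Lemma~\ref{basic}(b),
\begin{equation}\label{sigma-bound}
0\le2\sigma(x)\le M(x+1)/M(x)\le C.
\end{equation}

For almost every $x$, we have
\[
\tfrac12M''=\frac1{2\pi}\int_0^{2\pi}(U_x^2+U_y^2)\,dy\ge\sigma^2M+\tfrac14\chi M.
\]
Here we used the Cauchy--Schwarz inequality for the first term and Wirtinger's inequality for the second, noting that $U(x,0)=U(x,2\pi)=0$ for $x\in F$. Thus $\sigma'\ge\frac14\chi-\sigma^2$, and therefore
\[
\sigma+\frac{\sigma'}{\sigma+\frac12}\ge\frac{\frac12\sigma+\frac14\chi}{\sigma+\frac12}=\frac\chi2+(1-\chi)\frac\sigma{1+2\sigma}.
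\]
Integrating over $[0,X]$, and using \eqref{means} and \eqref{sigma-bound}, we obtain
\[
D(r)\ge c\int_G\sigma\,dx-C.
\]

It remains to show that $\sigma(x)\ge c\,\tau(x)$, and we may assume that $\tau(x)>0$. Let $\nu_1$ be the uniform probability measure on $\{|z|=R\}$ and let $\nu_2$ be the equilibrium measure of $E\cap[-R,0]$. The potential of $\nu_1$ is constant on $\{|z|\le R\}$, so $\nu_1-\nu_2$ has logarithmic energy $\mathcal I=1/\tau(x)$. Let $\phi(z)=u(z)$ for $|z|\le R$ and $\phi(z)=u(R^2/\bar z)$ for $|z|>R$. Then $\phi$ is continuous, with Dirichlet integral $2\pi M'(x)$ by \eqref{dirichlet}. The standard duality between energy and the Dirichlet integral (Green's formula and the Cauchy--Schwarz inequality) gives
\[
I(R)^2=\left(\int\phi\,d(\nu_1-\nu_2)\right)^2\le\frac{\mathcal I}{2\pi}\iint_\C|\nabla\phi|^2=\frac{M'(x)}{\tau(x)}.
\]
In view of \eqref{means}, this completes the proof.
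\end{proof}

\begin{proof}[Proof of Corollary~\ref{criterion}]
Put $L_\eps(r)=\int_{S_\eps\cap(1,r)}dt/t$. By the definition of $S_\eps$,
\[
\frac{L_\eps(r)}{\log(1/\eps)}\le W(r)\le L_\eps(r)+\frac{\log r}{\log(1/\eps)}.
\]
So Theorem~\ref{remainder} shows that, along any sequence of radii tending to $\infty$, we have $D(r)=o(\log r)$ if and only if $L_\eps(r)=o(\log r)$ for every $\eps$. Part~(a) follows at once.

Since $D$ is bounded below, $\lambda(u)=\frac12\lL(E^*)$ if and only if there is a sequence $r_k\to\infty$ such that
\[
L(r_k)/\log r_k\to\lL(E^*)\quad\text{and}\quad D(r_k)=o(\log r_k).
\]
If there is such a sequence, then $\lL(E^*\cup S_\eps)=\lL(E^*)$ for every $\eps$. Conversely, if these equalities hold, choose $r_k\ge k$ with
\[
L(r_k)+L_{1/k}(r_k)\le(\lL(E^*)+1/k)\log r_k,\qfor k\ge2.
\]
Then $L(r_k)/\log r_k\to\lL(E^*)$ and $L_{1/k}(r_k)=o(\log r_k)$. Since $L_\eps\le L_{1/k}$ for $k\ge1/\eps$, this sequence has the required properties. This proves part~(b).
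\end{proof}

\section{Proof of Theorem~\ref{exact}}\label{exact-proof}

Here $\asymp$ denotes comparability with constants independent of $r$. Let $g_1$ and $g_2$ be the Green's functions, with pole at $\infty$, of the complements of $-K_r$ and $-([0,1]\cup K_r)$. Extended by $0$, they belong to $\K$, and the corresponding measures $d\mu_1$ and $d\mu_2$ are the equilibrium measures of $K_r$ and $[0,1]\cup K_r$.

Both zero sets contain $[-2r,-r]$ and lie in $[-2r,0]$, so $g_i(r)\asymp1$. Both also contain $[-2,-1]$ and agree with $E$ on $(-r,-2)$. Applying Lemma~\ref{compare} in both directions with $s=2$, and using \eqref{mass} for $g_i$, we obtain $g_i(r)/g_i(2)\asymp u(r)$. Hence
\[
g_i(1)\asymp1/u(r),\qfor i=1,2.
\]
Next, the logarithmic potential of $d\mu_2$ is constant on $K_r$, so by Fubini's theorem
\[
\int_0^1g_1(-t)\,d\mu_2(t)=\iint\log|t-s|\,d\mu_1(s)\,d\mu_2(t)-\log\capa K_r=\delta(r).
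\]
By Lemma~\ref{basic}(b) and \eqref{mu-tau}, the left-hand side is at most $g_1(1)g_2(1)$. On $[1/4,1/2]$ we have $g_1(-t)\ge c\,g_1(1)$, by Harnack's inequality in $\C\setminus(-\infty,-1]$, and the $\mu_2$-mass of this interval is at least $c\,g_2(1)$, by \eqref{mass}. Therefore $\delta(r)\asymp g_1(1)g_2(1)\asymp u(r)^{-2}$, which proves Theorem~\ref{exact}.

\end{document}
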